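\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}

\theoremstyle{definition}
\newtheorem{ssec}{}[section]
\newtheorem{dfn}[ssec]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[ssec]{Lemma}
\newtheorem{theo}[ssec]{Theorem}
\newtheorem{prop}[ssec]{Proposition}

\begin{document}

\title{Partial Fourier transforms and the dimension\\
of modular categories of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruillard, Ng, Rowell and Wang asked for an explicit bound on the
Frobenius--Perron dimension of a modular category in terms of its rank $r$.
Li has recently proved an explicit bound $\log\log\FP=O(r)$ and, without a
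rate, the estimate $\log\log\FP=o(r)$. We show that
$\log\log\FP\le C\,r\,(\log\log r)^{5/3}(\log r)^{-2/3}$, where the constant
$C$ is effectively computable. The $S$--matrix is factored into partial
Fourier transforms, one for each prime, and these are used to control how the
prime powers in the formal codegrees can grow. The bound then follows from the
interval form of the subspace theorem.
\end{abstract}

\section{Introduction}

\begin{ssec}
The rank-finiteness theorem of Bruillard, Ng, Rowell and Wang \cite{BNRW}
states that there are finitely many complex modular fusion categories with a
given number $r$ of simple objects. Its model is Landau's theorem \cite{La} on
finite groups with $r$ conjugacy classes. The class equation writes $1$ as a
sum of $r$ unit fractions, and estimating the denominators one after another
gives $\log\log|G|=O(r)$. Sylvester's sequence shows that this equation alone
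can give nothing better. Much stronger bounds for groups, such as Pyber's
\cite{Py}, use the classification of the finite simple groups.

For a modular category $\C$ the denominators are algebraic integers, and the
proof in \cite{BNRW} gives no bound on them. Question 4.6 of that paper asks
for an explicit bound on $\FP(\C)$ in terms of $r$. The best results known to
us are the two parts of theorem 1.1 of Li \cite{Li}:
\begin{itemize}
\item[(i)] $\FP(\C)\le\exp(90\cdot 2^r r^7)$ for $r\ge2$;
\item[(ii)] for every $\varepsilon>0$, $\FP(\C)\le\exp\exp(\varepsilon r)$ as
soon as $r\ge r_0(\varepsilon)$.
\end{itemize}
The first is explicit and has the same order as Landau's bound. The second goes
below that order, but it comes with no value of $r_0(\varepsilon)$, and its
proof uses Evertse's ineffective inequality for sums of integers \cite{Ev}.
This leaves the problem of finding an effective bound of smaller order than
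Landau's.
\end{ssec}

Here we solve this problem, with a saving of a power of $\log r$ (theorem
\ref{main}). In particular the result contains (ii) and makes it effective. We
do not determine the true order of growth, and the existence of a singly
exponential bound is left open.

The general plan is the one of \cite{Li}. One reduces to a rational equation in
unit fractions, counts the scales occupied by the logarithms of the
denominators, and uses Frobenius--Schur indicators to limit the role of the
large primes before applying a Diophantine theorem. We also take from \cite{Li}
the reduction itself (\ref{lired}) and an indicator congruence (lemma
\ref{partial} (c)). The rate comes from two ingredients:
\begin{itemize}
\item a prime by prime estimate of the denominators. The power of $p$ in any
one of them is controlled by certain distinguished denominators which do not
exceed it, and the distinguished ones, counted with weight $p$ and summed over
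all $p$, number at most $35r$;
\item a count of the scales which carry little weight, by the interval theorem
of Evertse and Ferretti \cite{EF}. Counting scales by a quantitative subspace
theorem is a familiar device in the study of digit expansions, see for example
\cite{BE}.
\end{itemize}

Section 2 states the main theorem and the three results on which it depends.
Section 3 collects the facts which we quote. Section 4 studies the partial
Fourier transforms, and section 5 applies them to the formal codegrees. Section
6 contains the Diophantine argument and the proof of the main theorem. Examples
are given in section 7, and some questions in section 8.

\section{Main Results}

\begin{ssec}
Throughout, $\C$ is a modular fusion category over $\mathbb C$, i.e.\ a
spherical fusion category with a nondegenerate braiding. It is not assumed to
be unitary or integral. Its rank is $r$, and $N$ is the order of its twist.
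\end{ssec}

\begin{theo}\label{main}
There is an effectively computable absolute constant $C$ such that the
following holds whenever $r\ge16$.
\begin{itemize}
\item[\rm(a)] $\displaystyle
\log\log\FP(\C)\le C\,\frac{r\,(\log\log r)^{5/3}}{(\log r)^{2/3}}$.
\item[\rm(b)] If $\omega$ is the number of prime divisors of $6N$, then
$\displaystyle\log\log\FP(\C)\le C\,\frac{\omega\,r\,(\log\log r)^2}{\log r}$.
\end{itemize}
\end{theo}

\begin{ssec}\label{defphi}
Let $X_0=\mathbf 1,X_1,\dots,X_{r-1}$ be the simple objects, and put
$$
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
Let $\rho$ be the modular representation on $V=\mathbb C^r$, normalized as in
\ref{moddata}. We write $s=\rho(\fs)$, $t=\rho(\ft)$ and
$\ell=\operatorname{ord}(t)$, and denote by $e_0,\dots,e_{r-1}$ the standard
orthonormal basis of $V$. The numbers $f_j=s_{0j}^{-2}$ are the {\em formal
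codegrees} of $\C$. The representation $\rho$ factors through
$$
SL_2(\Z/\ell)=\prod_p SL_2(\Z/\ell_p),
$$
where $\ell_p$ is the $p$--part of $\ell$, and its matrices have entries in
$F=\Q(\zeta_\ell)$.

Given a set of primes $\Sigma$, consider the element which is equal to
$\fs^{-1}$ in the factors with $p\in\Sigma$ and to the identity in the others.
Its image under $\rho$ will be called the {\em partial Fourier transform}
$\Phi_\Sigma$. We write $\Phi_p$ when $\Sigma=\{p\}$, and $\Phi_{p'}$ when
$\Sigma$ is the complement of $\{p\}$. Thus $\Phi_{p'}\Phi_p=s^{-1}$.
\end{ssec}

\begin{lemma}\label{partial}
\begin{itemize}
\item[\rm(a)] $\Phi_\Sigma$ is symmetric and all its Galois conjugates are
unitary. The entries of $\Phi_p$ lie in $\Q(\zeta_{\ell_p})$.
\item[\rm(b)] For any $i,j$, the number $(\Phi_\Sigma)_{ij}/s_{0j}$ is an
algebraic integer.
\item[\rm(c)] Let $\fp$ be a prime of $F$ over $p$ which divides $f_j$. Then
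$(\Phi_{p'})_{0j}/s_{0j}$ belongs to $\fp$ or to its complex conjugate
$\bar\fp$.
\end{itemize}
\end{lemma}

The point of (b) is that the denominators in the $j$-th column depend only on
$f_j$, which may be far smaller than $\FP(\C)$. What we extract from the lemma
can be stated without reference to categories. Below, $v_p$ is the $p$--adic
valuation.

\begin{dfn}\label{system}
An {\em $(r,\omega)$--system} consists of positive integers $b$,
$c_1<\dots<c_k$ and $m_1,\dots,m_k$, together with a subset
$E_p\subset\{1,\dots,k\}$ for every prime $p$, such that
\begin{itemize}
\item[(a)] $\sum_i m_i/c_i=1/b$, $\ \sum_i m_i\le r$ and $\log b\le90r^9$;
\item[(b)] $\sum_p p\,|E_p|\le35r$, and at most $\omega$ of the sets $E_p$ are
nonempty;
\item[(c)] for any $p$ and $i$,
$\displaystyle p^{v_p(c_i)}\le p^{v_p(b)}\prod_{a\in E_p,\ a\le i}(2c_a)^4$.
\end{itemize}
\end{dfn}

\begin{prop}\label{exists}
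Let $r\ge2$ and let $\omega$ be the number of prime divisors of $6N$. Then
there is an $(r,\omega)$--system with $\FP(\C)\le\exp(90r^8)\,c_k$.
\end{prop}

\begin{prop}\label{dioph}
There is an effectively computable absolute constant $C_0$ with the following
property. Let $r\ge2$, $\omega\ge1$ and $L\ge2$ be integers, and put
$\pi=\min(\omega,\sqrt{2L})$. Then any $(r,\omega)$--system satisfies
$$
\log\log(2c_k)\le C_0\Bigl(\frac rL+\log r+L^{C_0L\pi}\Bigr)\log L .
$$
\end{prop}

\section{Basic facts about modular categories and twisted heights}

\begin{ssec}\label{moddata}
We follow the conventions of section 2.1 of \cite{Li}. A general reference is
chapter 8 of \cite{EGNO}. The normalized $S$--matrix $s=S/\sqrt{\dim\C}$ is
symmetric and unitary, its entries $s_{0j}$ are real and nonzero, and $s^2$ is
the permutation matrix of the duality $j\mapsto j^*$. For a suitable root of
unity $t_0$, the matrix $t=\diag(t_j)$, where $t_j$ is $t_0$ times the twist of
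$X_j$, defines together with $s$ a unitary representation $\rho$ of $SL_2(\Z)$.
In particular $s^2$ commutes with $t$.

The characters of the fusion ring are $\chi_j(X_i)=s_{ij}/s_{0j}$. Their values
are algebraic integers, $\chi_j(X_i^*)=\overline{\chi_j(X_i)}$, and
$f_j=\sum_i|\chi_j(X_i)|^2$. Hence $f_j$ and $1/s_{0j}$ are algebraic integers.
The largest of the $f_j$ is $\FP(\C)$.
\end{ssec}

\begin{ssec}\label{galois}
For $a\in(\Z/\ell)^\times$, let $\sigma_a$ be the automorphism
$\zeta_\ell\mapsto\zeta_\ell^a$ of $F$. The following facts are proved in
\cite{DLN} (theorem II and section 4); see also \cite{NS10} and lemma 2.7 of
\cite{Li}.
\begin{itemize}
\item[(a)] $\ell$ divides $12N$, and $\rho$ factors through $SL_2(\Z/\ell)$ and
has entries in $F$;
\item[(b)] $\sigma_a(s)s^{-1}=\rho(\diag(a,a^{-1}))$, and this is a signed
permutation matrix;
\item[(c)] there is a permutation $\hat\sigma_a$ of the labels such that
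$f_{\hat\sigma_a(j)}=\sigma_a(f_j)$ and $t_{\hat\sigma_a(j)}=t_j^{a^2}$.
\end{itemize}
It follows that for any $g\in SL_2(\Z/\ell)$,
\begin{itemize}
\item[(d)] $\sigma_a(\rho(g))=\rho\bigl(\diag(a,1)\,g\,\diag(a,1)^{-1}\bigr)$.
\end{itemize}
Indeed, both sides are homomorphisms in $g$, they agree on $\ft$, and by (b)
they agree on $\fs$.
\end{ssec}

\begin{ssec}\label{indic}
Let $N_{qq'}^v$ be the multiplicity of $X_v$ in $X_q\otimes X_{q'}$. For labels
$x,y,v$ and $m\ge1$ put
$$
\nu_m^{x,y}(v)=\sum_{q,q'}s_{xq}\,\overline{s_{yq'}}\,(t_q/t_{q'})^m\,N_{qq'}^v .
$$
Under the equivalence of the center of $\C$ with $\C\boxtimes\C^{\rm rev}$,
these numbers are the generalized Frobenius--Schur indicators of type $(m,1)$
of Ng and Schauenburg (\cite{NS10}, sections 2 and 5), which are traces of
operators of finite order. We need two properties.
\begin{itemize}
\item[(a)] $\nu_m^{x,y}(v)$ is an algebraic integer;
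\item[(b)] $\nu_m^{0,0}(v)$ is the trace of an operator on
$\operatorname{Hom}(\mathbf 1,X_v^{\otimes m})$ whose $m$-th power is the
identity (\cite{NS07}, theorem 7.5).
\end{itemize}
\end{ssec}

\begin{ssec}\label{lired}
({\bf Li} \cite{Li}, theorem 1.2 (i), lemma 3.4 and proposition 3.5)\quad
Let $r\ge2$, and let $A$ be the set of labels $j$ for which $f_j/\FP(\C)$ is
rational. Let $\beta$ be the Frobenius--Perron dimension of the centralizer of
the largest weakly integral fusion subcategory of $\C$. Then $\beta$ is an
algebraic integer and
$$
\sum_{j\in A}\frac1{f_j}=\frac1\beta,\qquad
\frac{\FP(\C)}{\beta}\in\Z,\qquad 1\le\beta\le\exp(90r^8).
$$
\end{ssec}

\begin{ssec}\label{height}
Let $n\ge1$ and let $v$ run over the places of $\Q$, with the usual absolute
values. For $x=(x_0,\dots,x_n)$ define
$$
\lambda_{0\infty}(x)=x_0+x_1+\dots+x_n,\qquad
\lambda_{iv}(x)=x_i\quad\mbox{for }(i,v)\ne(0,\infty).
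$$
Given real numbers $d=(d_{iv})$, almost all zero, and $Q\ge1$, the {\em twisted
height} of a nonzero vector $x\in\Q^{n+1}$ is
$$
H_{d,Q}(x)=\prod_v\ \max_{0\le i\le n}|\lambda_{iv}(x)|_v\,Q^{-d_{iv}} .
$$
We call $x$ {\em nondegenerate} if no nonempty subsum of its coordinates
vanishes.
\end{ssec}

\begin{theo}[Evertse--Ferretti]\label{EFthm}
Suppose that $\sum_i d_{iv}=0$ for every $v$ and $\sum_v\max_i d_{iv}\le1$. Let
$0<\delta\le1$ and put
$$
\mu=10^5\,4^{n+1}(n+1)^{10}\delta^{-2}\log\bigl(3(n+2)/\delta\bigr),\qquad
\eta=\delta^{-1}\log\bigl(3(n+2)\bigr).
$$
Then the set of all $Q\ge(n+1)^{1/\delta}$ for which some nondegenerate $x$
satisfies $H_{d,Q}(x)\le Q^{-\delta}$ is contained in the union of at most
$\mu$ intervals of the form $[Q_h,Q_h^{\eta})$.
\end{theo}

This is theorem 2.3 of \cite{EF} for the $n+2$ linear forms above, all of whose
maximal minors are $\pm1$. That theorem excludes the vectors of one proper
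subspace. By lemma 15.3 of \cite{EF}, for these forms the subspace is defined
by the vanishing of subsums, so it contains no nondegenerate vector. The
endpoints $Q_h$ are not effective, but we use only $\mu$ and $\eta$.

\section{The partial Fourier transforms}

\begin{ssec}\label{umatrix}
For $m\ge1$ let $u=st^ms^{-1}$. Since $s^{-1}=s^3$ and $s^2$ commutes with $t$,
the matrix $u$ is symmetric and $st^ms=s^2u$. As $\chi_j$ is a character,
$$
\sum_v\chi_j(X_v)N_{qq'}^v=\chi_j(X_q)\chi_j(X_{q'})=f_j\,s_{qj}s_{q'j}.
$$
Substituting in \ref{indic} and using $\bar s=s^{-1}$, we obtain
\begin{equation}\label{basic}
\sum_v\chi_j(X_v)\,\nu_m^{x,y}(v)
=f_j\,(st^ms)_{xj}\,\overline{u_{yj}}
=f_j\,u_{x^*j}\,\overline{u_{yj}}.
\end{equation}

Now choose $m\equiv1\pmod{\ell_p}$ for $p\in\Sigma$, and
$m\equiv0\pmod{\ell_p}$ for $p\notin\Sigma$. The identity
$\ft(\fs\ft\fs^{-1})\ft=\fs^{-1}$ shows that for such $m$,
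\begin{equation}\label{phiu}
\Phi_\Sigma=t^m\,u\,t^m .
\end{equation}
\end{ssec}

\begin{ssec}{\bf Proof of lemma \ref{partial} (a) and (b)}\quad
Symmetry follows from (\ref{phiu}). By \ref{galois} (d), every Galois conjugate
of $\Phi_\Sigma$ lies in the image of $\rho$ and hence is unitary. The same
formula shows that $\sigma_a$ fixes $\Phi_p$ whenever $a\equiv1\pmod{\ell_p}$.
This proves (a).

By (\ref{basic}), (\ref{phiu}) and \ref{indic} (a), the number
$f_j(\Phi_\Sigma)_{ij}\overline{(\Phi_\Sigma)_{i'j}}$ is an algebraic integer
for all $i,i',j$. Let $a\in(\Z/\ell)^\times$ be equal to $-1$ at the primes of
$\Sigma$ and to $1$ at the other primes. Conjugation by $\diag(-1,1)$ changes
the sign of $\fs^{-1}$, so \ref{galois} (d), applied to complex conjugation,
gives
$$
\overline{\Phi_\Sigma}=\rho(\diag(a,a^{-1}))\,\Phi_\Sigma .
$$
The first factor on the right is a signed permutation matrix. Therefore, given
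$i$, there is $i'$ with
$\overline{(\Phi_\Sigma)_{i'j}}=\pm(\Phi_\Sigma)_{ij}$. We conclude that
$f_j(\Phi_\Sigma)_{ij}^2$ is an algebraic integer, and so is its square root
$(\Phi_\Sigma)_{ij}/s_{0j}$.\qed
\end{ssec}

\begin{ssec}{\bf Proof of lemma \ref{partial} (c)}\quad
The congruence below is that of lemma 4.3 in \cite{Li}. We include the argument
because we need a particular value of $m$. Let $m>1$ be a power of $p$ which is
divisible by $\ell_p$ and congruent to $1$ modulo $\ell/\ell_p$. Then
(\ref{phiu}) holds for $\Phi_{p'}$, and $z^m\equiv z\pmod\fp$ for every integer
$z$ of $F$.

Let $\tau$ denote the coefficient of $\mathbf 1$ in the fusion ring. Every
$m$-th root of unity is congruent to $1$ modulo the primes over $p$, so
\ref{indic} (b) gives $\nu_m^{0,0}(v)\equiv\tau(X_v^m)\pmod\fp$. The element
$J=\sum_v\chi_j(X_v)X_v$ satisfies $\tau(J)=1$ and $X_qJ=\chi_j(X_q^*)J$, hence
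$J^2=f_jJ$. Since the fusion ring is commutative, modulo $\fp$ we have
$$
f_j^{m-1}=\tau(J^m)\equiv\sum_v\chi_j(X_v)\,\tau(X_v^m)
\equiv\sum_v\chi_j(X_v)\,\nu_m^{0,0}(v)=f_j|u_{0j}|^2 .
$$
The last number is $\alpha\bar\alpha$, where $\alpha=(\Phi_{p'})_{0j}/s_{0j}$
is an algebraic integer by (b). If $\fp$ divides $f_j$, then
$\alpha\bar\alpha\in\fp$, and the statement follows.\qed
\end{ssec}

\section{The system of a modular category}

\begin{ssec}\label{flat}
The group $(\Z/\ell)^\times$ acts on the $\ell$-th roots of unity by
$\zeta\mapsto\zeta^{a^2}$. Let $O(\zeta)$ be the orbit of $\zeta$, and fix a
set $Z$ of representatives of the orbits. Given a representation $W$ of
$SL_2(\Z/\ell)$, let $W_\zeta$ be the $\zeta$--eigenspace of $\ft$, and put
$W^\flat=\bigoplus_{\zeta\in Z}W_\zeta$. Since $\ft$ is conjugate to
$\ft^{a^2}$, the dimension of $W_\zeta$ is constant along each orbit. Hence
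$$
\dim W^\flat=\sum_\zeta\frac{\dim W_\zeta}{|O(\zeta)|}.
$$
We denote this number by $\kappa(W)$. An irreducible $W$ is a tensor product of
irreducible representations $W^{(p)}$ of the groups $SL_2(\Z/\ell_p)$.
Eigenspaces and orbits decompose in the same way, and therefore
$\kappa(W)=\prod_p\kappa(W^{(p)})$. Let $\operatorname{supp}W$ be the set of
primes for which $W^{(p)}$ is nontrivial.
\end{ssec}

\begin{prop}\label{count}
For any irreducible $W$,
$\ \kappa(W)\sum_{p\in\operatorname{supp}W}p\le35\dim W$.
\end{prop}

\begin{proof}
Let $p\ge11$, and let $U$ be a nontrivial irreducible representation of
$SL_2(\Z/p^e)$, with $e$ minimal. We claim that
$\dim U_1\le4\dim U/(p-1)$.

If $e=1$, the character table of $SL_2(\Z/p)$ gives $\dim U_1\le2$ and
$\dim U\ge(p-1)/2$. If $e\ge2$, the kernel of the reduction modulo $p^{e-1}$ is
the additive group $sl_2(\Z/p)$, which we identify with its dual by the trace
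form. By Clifford's theorem, the characters of this kernel which occur in $U$
form one nonzero adjoint orbit $\Omega$, and they have equal multiplicities. A
vector fixed by $\ft$ is fixed by $\ft^{p^{e-1}}$, so it involves only the
upper triangular elements of $\Omega$, i.e.\ those preserving a given line in
$(\Z/p)^2$. A nonzero traceless matrix is not scalar, and hence preserves at
most two of the $p+1$ lines. Since the lines are permuted transitively, the
upper triangular elements form at most a fraction $2/(p+1)$ of $\Omega$. This
proves the claim.

For a root of unity $\zeta\ne1$ of $p$--power order, $|O(\zeta)|\ge(p-1)/2$.
Thus $\kappa(U)\le6\dim U/(p-1)$. Put $z_p=\max(1,(p-1)/6)$ and
$z=\prod_{p\in\operatorname{supp}W}z_p$. Using the trivial bound
$\kappa\le\dim$ at the primes $p\le7$, we get $\kappa(W)\le\dim W/z$.

The primes up to $11$ have sum $28$. For $p\ge13$ we have $z_p\ge2$ and
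$p\le7z_p$, and a sum of numbers which are at least $2$ does not exceed their
product. Therefore $\sum_{p\in\operatorname{supp}W}p\le28+7z\le35z$.
\end{proof}

\begin{ssec}{\bf Proof of proposition \ref{exists}: the integers}\quad
Let $A$ and $\beta$ be as in \ref{lired}. By \ref{galois} (c), the conjugates
of $\FP(\C)$ are formal codegrees. Since $\FP(\C)/\beta$ is a positive integer,
$\beta$ has at most $r$ conjugates, and they all lie in $(0,\beta]$. Let $b$ be
their product. Then $b$ is a positive integer, $b/\beta$ is an algebraic
integer, and $\log b\le90r^9$.

For $j\in A$ the number $bf_j/\beta$ is both rational and an algebraic integer.
Let $c_1<\dots<c_k$ be the distinct positive integers obtained in this way, and
let $m_i$ be their multiplicities. Condition \ref{system} (a) follows from
\ref{lired}. Moreover $c_k=b\FP(\C)/\beta$, so that
$\FP(\C)\le\exp(90r^8)\,c_k$.

For each $i$, take a label in $A$ which gives the value $c_i$. Applying to it a
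suitable $\hat\sigma_a$, we get a label $j(i)$ with $t_{j(i)}\in Z$, i.e.\ with
$e_{j(i)}\in V^\flat$. The quotients $c_i/f_{j(i)}$ and $bf_{j(i)}/c_i$ are
conjugates of $b/\beta$ and $\beta$. Hence, in the ring of integers of $F$,
\begin{equation}\label{divides}
s_{0j(i)}^{-1}\ \big|\ f_{j(i)}\ \big|\ c_i\ \big|\ b\,f_{j(i)} .
\end{equation}
\end{ssec}

\begin{ssec}{\bf Proof of proposition \ref{exists}: the sets $E_p$}\quad
Given a prime $p$, put
$$
y_i=(1-\Phi_p)\,e_{j(i)},\qquad i=1,\dots,k,
$$
and let $E_p$ be the set of those $i$ for which $y_i$ is not in the span of
$y_1,\dots,y_{i-1}$. If $p$ does not divide $\ell$, then $\Phi_p=1$ and $E_p$
is empty. So by \ref{galois} (a), at most $\omega$ of these sets are nonempty.

Decompose $V$ into irreducible summands $W$. Then $V^\flat$ is the direct sum
of the spaces $W^\flat$, and $1-\Phi_p$ vanishes on $W$ unless
$p\in\operatorname{supp}W$. Therefore
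$$
|E_p|\le\dim\,(1-\Phi_p)V^\flat\le\sum_{W:\ p\in\operatorname{supp}W}\kappa(W).
$$
Multiplying by $p$, summing over $p$ and applying proposition \ref{count}, we
obtain \ref{system} (b).
\end{ssec}

\begin{ssec}{\bf Proof of proposition \ref{exists}: the valuations}\quad
It remains to show \ref{system} (c). Fix $p$ and $i$, and let
$B=\{a\in E_p\mid a\le i\}$. The vectors $y_a$, $a\in B$, are linearly
independent, and $y_i=\sum_{a\in B}\xi_ay_a$ for some scalars $\xi_a$. These
solve the linear system
\begin{equation}\label{gram}
\sum_{a\in B}c_{a'}\langle y_a,y_{a'}\rangle\,\xi_a
=c_{a'}\langle y_i,y_{a'}\rangle,\qquad a'\in B.
\end{equation}
Since $\Phi_p$ is unitary and symmetric, for any $a,a'\in\{1,\dots,k\}$,
$$
\langle y_a,y_{a'}\rangle=2\langle e_{j(a)},e_{j(a')}\rangle
-(\Phi_p)_{j(a)j(a')}-\overline{(\Phi_p)_{j(a)j(a')}}.
$$
By lemma \ref{partial} (a), (b) and (\ref{divides}), this number becomes an
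integer of $\Q(\zeta_{\ell_p})$ after multiplication by $c_{a'}$ alone. Thus
both the matrix and the right hand side of (\ref{gram}) are integral. If
$\Delta\ne0$ is the determinant of the matrix, Cramer's rule shows that all
$\Delta\xi_a$ are algebraic integers. Put $\Delta'=\Delta\prod_{a\in B}c_a$.
When $B$ is empty, $\Delta=\Delta'=1$.

Galois automorphisms of $F$ commute with complex conjugation. So by lemma
\ref{partial} (a), any conjugate of the Gram matrix of the $y_a$ is again a
Gram matrix of vectors of length at most $2$. By Hadamard's inequality, all
conjugates of $\Delta'$ have absolute value at most $\prod_{a\in B}(2c_a)^2$.

Normalize the valuations over $p$ so that $p$ has valuation $1$. The field
$\Q(\zeta_{\ell_p})$ has only one prime over $p$. Hence the valuation
$v(\Delta')$ is the same at all primes of $F$ over $p$, and it equals the
valuation of the norm of $\Delta'$ divided by the degree. Consequently
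\begin{equation}\label{valdelta}
p^{v(\Delta')}\le\prod_{a\in B}(2c_a)^2 .
\end{equation}

Next, $\Phi_{p'}y_a=(\Phi_{p'}-s^{-1})e_{j(a)}$, and the $0$-th coordinate of
this vector is
$$
\gamma_a=s_{0j(a)}(\alpha_a-1),\qquad\mbox{where }\
\alpha_a=(\Phi_{p'})_{0j(a)}/s_{0j(a)} .
$$
By lemma \ref{partial} (b) and (\ref{divides}), $c_a\gamma_a$ is an algebraic
integer. As $\gamma_i=\sum_{a\in B}\xi_a\gamma_a$, so is $\Delta'\gamma_i$.

Let $\fp$ be a prime of $F$ over $p$. We claim that
$v_\fp(f_{j(i)})\le2v(\Delta')$. We may assume that $\fp$ divides $f_{j(i)}$.
Since $f_{j(i)}$ is real, replacing $\fp$ by $\bar\fp$ does not change the
claim, so by lemma \ref{partial} (c) we may also assume that $\alpha_i\in\fp$.
Then $\alpha_i-1$ is a unit at $\fp$, and
$$
0\le v_\fp(\Delta'\gamma_i)=v(\Delta')-\tfrac12\,v_\fp(f_{j(i)}).
$$
This proves the claim. Now (\ref{divides}) gives
$v_p(c_i)\le v_p(b)+2v(\Delta')$, and \ref{system} (c) follows from
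(\ref{valdelta}).\qed
\end{ssec}

\section{Counting the scales}

In \ref{scales}--\ref{proofdioph} we fix an $(r,\omega)$--system and an integer
$L\ge2$. All implied constants are absolute and effectively computable.

\begin{ssec}\label{scales}
Put
$$
K=200L^2,\qquad h_i=\log(2c_i),\qquad w_i=1+\sum_{p:\ i\in E_p}p .
$$
By \ref{system} (a) and (b), $\sum_iw_i\le36r$. For $u\in\Z$, the {\em $u$-th
scale} is the set $I_u=\{i\mid K^u\le h_i<K^{u+1}\}$, and its {\em weight} is
$w(u)=\sum_{i\in I_u}w_i$. Let $u_{\max}$ be defined by $k\in I_{u_{\max}}$. An
integer $u$ will be called {\em thin} if
$$
u<u_{\max},\qquad K^u\ge90r^9,\qquad
w(u-e)\le2^eL\quad\mbox{for all integers }e\ge0 .
$$
For a given $u'$, the inequality $w(u')>2^eL$ holds for at most $w(u')/L$
values of $e\ge0$. Hence the last condition fails for at most $36r/L$ integers
$u$. The second one fails for $O(\log r)$ nonnegative integers. So if $\Theta$
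is the number of thin integers, then
\begin{equation}\label{total}
\log\log(2c_k)<(u_{\max}+1)\log K
\le\Bigl(\frac{36r}L+O(\log r)+\Theta\Bigr)\log K .
\end{equation}
\end{ssec}

\begin{ssec}\label{vector}{\bf The vector of a thin scale}\quad
Let $u$ be thin, and put $Y=K^u$ and $Q=\exp(KY)$. Both $\log b$ and $\log 2r$
are at most $Y$, and
\begin{equation}\label{low}
\sum_{h_i<Y}w_ih_i\le\sum_{e\ge1}2^eL\,K^{u-e+1}\le4LY .
\end{equation}
Consider the two tails
$$
R=\sum_{h_i\ge Y}\frac{m_i}{c_i}=\frac1b-\sum_{h_i<Y}\frac{m_i}{c_i},
\qquad R'=\sum_{h_i\ge KY}\frac{m_i}{c_i}.
$$
Since $u<u_{\max}$, we have $0<R'\le2r/Q$. By (\ref{low}), the denominator $D$
of $R$ satisfies $\log D\le5LY$. In particular $R\ge1/D>R'$, so $I_u$ is not
empty. Write $I_u=\{i_1<\dots<i_n\}$, where $1\le n\le w(u)\le L$, and let
$$
x=(x_0,\dots,x_n)=\Bigl(-R,\ \frac{m_{i_1}}{c_{i_1}},\ \dots,\
\frac{m_{i_n}}{c_{i_n}}\Bigr).
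$$
The sum of all coordinates is $-R'$. A nonempty subsum is therefore negative if
it contains $x_0$, and it is positive otherwise. Thus $x$ is nondegenerate.

Let $P$ be the set of primes $p$ for which $E_p$ meets $I_u$. Their sum is at
most $w(u)\le L$, hence $|P|\le\pi\le L$. If $p\notin P$ and $i\in I_u$, every
index $a$ which appears in \ref{system} (c) has $h_a<Y$. Moreover $a$ belongs
to at most $w_a$ of the sets $E_p$. So the largest divisor $D'$ of
$\operatorname{lcm}(c_{i_1},\dots,c_{i_n})$ with no prime factor in $P$
satisfies
$$
\log D'\le\log b+4\sum_{h_a<Y}w_ah_a\le17LY .
$$
\end{ssec}

\begin{ssec}\label{type}{\bf The type of a thin scale}\quad
Put $M=2L^2$. For $1\le q\le n$ and $p\in P$, let $d_{qp}$ be the least element
of $\frac1M\Z$ such that $p^{v_p(c_{i_q})}\le Q^{d_{qp}}$. As $c_{i_q}<Q$, we
have $0\le d_{qp}\le1$. Put also
$$
d_{0\infty}=-1,\qquad
d_{q\infty}=-\sum_{p\in P}\Bigl(d_{qp}-\frac1M\Bigr)\quad(1\le q\le n),
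$$
and let all remaining $d_{qv}$ be zero. The triple $(n,P,d)$ is the {\em type}
of $u$. Since $P$ consists of at most $\pi$ primes, none of them greater than
$L$, the number of types is at most
$$
L\,(L+1)^{\pi}\,(M+1)^{L\pi}=L^{O(L\pi)} .
$$
\end{ssec}

\begin{prop}\label{onetype}
The number of thin integers of a given type is at most $L^{O(L)}$.
\end{prop}

\begin{proof}
Let $u$ be thin of type $(n,P,d)$. We estimate the local factors of
$H_{d,Q}(x)$.
\begin{itemize}
\item At $\infty$, $|\lambda_{0\infty}(x)|=R'\le2rQ^{d_{0\infty}}$. For
$q\ge1$, the minimality of the $d_{qp}$ gives
$|x_q|\le r\prod_{p\in P}p^{-v_p(c_{i_q})}\le rQ^{d_{q\infty}}$. So the factor
is at most $2r$.
\item At $p\in P$, $|x_q|_p\le Q^{d_{qp}}$ for $q\ge1$. So the factor is at
most $p^{v_p(D)}$.
\item At $p\notin P$, the factor is $\max_q|x_q|_p\le p^{v_p(DD')}$.
\end{itemize}
Therefore
$$
H_{d,Q}(x)\le2rDD'\le\exp(23LY)=Q^{23L/K}\le Q^{1/(8L)} .
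$$

Let $\bar d_v$ be the mean of $d_{0v},\dots,d_{nv}$. We have
$\sum_{q,v}d_{qv}=-1+n|P|/M\le-1/2$ and $n+1\le2L$, so that
$\sum_v\bar d_v\le-1/(4L)$. Define
$$
\tilde d_{qv}=\frac{d_{qv}-\bar d_v}{4L},\qquad
\tilde Q=Q^{4L},\qquad\delta=\frac1{32L^2}.
$$
Then $\tilde d$ depends only on the type, and $\sum_q\tilde d_{qv}=0$ for every
$v$. For a fixed $v$, the numbers $d_{qv}$ differ from each other by at most
$1$ if $v\in P$, and by at most $|P|+2$ if $v=\infty$. Hence
$\sum_v\max_q\tilde d_{qv}\le(2|P|+2)/(4L)\le1$. Moreover
$$
H_{\tilde d,\tilde Q}(x)=H_{d,Q}(x)\,Q^{\sum_v\bar d_v}
\le Q^{-1/(8L)}=\tilde Q^{-\delta},
$$
and $\log\tilde Q=4LK^{u+1}\ge800L^3\ge\delta^{-1}\log(n+1)$.

Thus theorem \ref{EFthm} applies. The numbers $\tilde Q$ which come from the
thin integers of the given type lie in at most $\mu=L^{O(L)}$ intervals
$[Q_h,Q_h^\eta)$, where $\eta\le32L^2\log(3L+6)<K^2$. Increasing $u$ by one
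multiplies $\log\tilde Q$ by $K$, so each interval accounts for at most two
values of $u$.
\end{proof}

\begin{ssec}\label{proofdioph}{\bf Proof of proposition \ref{dioph}}\quad
By \ref{type} and proposition \ref{onetype}, $\Theta\le L^{O(L\pi)}$. Since
$\log K=O(\log L)$, the statement follows from (\ref{total}).\qed
\end{ssec}

\begin{ssec}{\bf Proof of theorem \ref{main}}\quad
Propositions \ref{exists} and \ref{dioph} imply that for every integer $L\ge2$,
\begin{equation}\label{final}
\log\log\FP(\C)=O\Bigl(\Bigl(\frac rL+\log r+L^{C_0L\pi}\Bigr)\log L\Bigr).
\end{equation}
For $L=2$ we have $\pi\le2$, and the right hand side is $O(r)$. Let
$0<\epsilon<1$ be a small constant, depending only on $C_0$.

For (a), take $L=\lfloor\epsilon(\log r/\log\log r)^{2/3}\rfloor$ and use
$\pi\le\sqrt{2L}$. For (b), take
$L=\lfloor\epsilon\log r/(\omega\log\log r)\rfloor$ and use $\pi\le\omega$.
Suppose first that $L\ge2$. In both cases $\log L\le\log\log r$, and for
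$\epsilon$ small enough $C_0L\pi\log L\le\frac12\log r$. Then the right hand
side of (\ref{final}) is $O(r\log\log r/L)$, which is the required bound. If
instead the chosen $L$ is less than $2$, the expression multiplying $C$ in the
required bound is at least a fixed positive multiple of $r$, and the estimate
$O(r)$ is sufficient.\qed
\end{ssec}

\section{Examples}

The first example interprets lemma \ref{partial}. The other two show the role
of the conditions in definition \ref{system}.

\begin{ssec}{\bf The double of a finite group}\quad
Let $\C$ be the category of representations of the Drinfeld double of $G$. Then
$V$ is the space of conjugation invariant functions on commuting pairs $(g,h)$,
the vector $e_0$ is the characteristic function of $\{g=1\}$, and
$s_{00}=1/|G|$. Up to an inversion, $\Phi_\Sigma$ interchanges the
$\Sigma$--parts of $g$ and $h$. Hence $(\Phi_{p'})_{00}/s_{00}$ is the number
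of elements of $p$--power order in $G$. For $j=0$, lemma \ref{partial} (c) is
the classical fact that this number is divisible by $p$ when $p$ divides $|G|$.
\end{ssec}

\begin{ssec}{\bf Pointed categories of prime rank}\quad
If $\C$ is pointed of prime rank $p$, then $b=1$, $k=1$ and $c_1=m_1=p$.
Condition \ref{system} (c) forces $E_p=\{1\}$. So the weight $p$ in
\ref{system} (b) cannot be replaced by a function of larger order of growth.
\end{ssec}

\begin{ssec}{\bf Sylvester's sequence}\quad
The decompositions
$$
1=\frac12+\frac13+\frac16=\frac12+\frac13+\frac17+\frac1{42}=\cdots
$$
satisfy \ref{system} (a) with $k=r$, and $\log\log c_k=r\log2+O(1)$. Thus the
saving in theorem \ref{main} depends on conditions (b) and (c), which come from
the modular representation.
\end{ssec}

\section{Questions}

\begin{ssec}
Is $\log\FP(\C)$ bounded by a polynomial in $r$? Is at least
$\log\log\FP(\C)=O(r^{1-\delta})$ for some $\delta>0$? Because of the factor
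$4^{n+1}$ in theorem \ref{EFthm}, the argument of section 6 requires
$L=O(\log r)$, and so it cannot save more than a factor $\log r$.
\end{ssec}

\begin{ssec}
The exponent $2/3$ in theorem \ref{main} (a) is due to the number of types in
\ref{type}. Can one treat scales of different types together, and so remove the
factor $\omega$ from theorem \ref{main} (b)?
\end{ssec}

\end{document}
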